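\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\title{Random Graph-Homomorphisms and the Square Root of the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly chosen homomorphism from a cycle of diameter $\Delta$ to
$\Z$ takes about $\sqrt{\Delta}$ values. Benjamini, Yadin and Yehudayoff
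conjectured that the expected range is $O(\sqrt{\Delta})$ on every
vertex transitive bipartite graph. We prove this for graphs of bounded
degree, and for graphs of degree at least $C\log\Delta$. For the degrees
in between we fall short by a factor of at most $O(\sqrt{\log\Delta})$.
Thus the exponent $1/2$ holds for all vertex transitive graphs.

We also settle two other problems of the same authors. A random
homomorphism from any connected bipartite graph of size $n$ to the
infinite star with three arms has range $O(\log n)$. There are bounded
degree graphs on which a random homomorphism has expected range at least
$n^{1/2-\delta}$, while a random Lipschitz function has expected range
$O(\log n)$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite connected bipartite graph. Label its vertices by
integers, so that a fixed vertex gets $0$ and the labels of neighbors
differ by exactly $1$. A uniformly chosen labeling is called a random
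homomorphism of $G$, or a $G$-indexed random walk. Its basic statistic is
its \emph{range}, the number of labels used. The model was introduced by
Benjamini, H\"aggstr\"om and Mossel \cite{BHM}. It has been studied on the
discrete cube \cite{Kahn,Galvin}, on high dimensional lattices
\cite{Peled}, on expanders of large degree \cite{PSY,DP} and on the square
lattice \cite{CPST}. Zhu \cite{Zhu} recently proved that the path has the
largest expected range among graphs of a given size.

How large can the range be in terms of the diameter $\Delta$? The
difference between two given vertices is $O(\sqrt\Delta)$, with Gaussian
tails \cite{BHM}. A union bound over the $n$ vertices bounds the range by
$O(\sqrt{\Delta\log n})$, and chaining improves on this when the graph
can be covered by few balls (see \cite{BS}). Neither argument gives
$o(\Delta)$ in general, and on the binary tree the range is indeed of order
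$\Delta$. Benjamini, Yadin and Yehudayoff \cite{BYY} conjectured that
symmetry removes the loss completely: on every vertex transitive graph the
expected range should be $O(\sqrt\Delta)$, as it is on the cycle. To our
knowledge, even $o(\Delta)$ was not known for transitive graphs of degree
three.

Our main result, Theorem~\ref{thm: main}, proves this conjecture for
bounded degree. For degree $d$ it gives the bound $O(\sqrt{d\Delta})$, and
for $d\ge C\log\Delta$ it gives $O(\sqrt\Delta)$. Together these yield
$O(\sqrt{\Delta\log\Delta})$ for every vertex transitive graph. No
expansion, product structure or reflection symmetry is assumed. The
conjecture remains open only for degrees that tend to infinity and are
$O(\log\Delta)$.

The conjecture is the second of four problems listed in \cite{BYY}. The
third was solved by Peled and Spinka \cite{PS}, and we settle the other
two. The fourth asks whether the range is always $O(\log n)$ when $\Z$ is
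replaced by a star with three infinite arms. Theorem~\ref{thm: star} shows
that it is. The first is the conjecture that on bounded degree graphs,
random homomorphisms and random Lipschitz functions have comparable
expected ranges. Theorem~\ref{thm: lip} refutes it.

Section~\ref{sec: tools} collects facts that hold on all graphs.
Vertex transitive graphs are treated in Section~\ref{sec: main}, the star
in Section~\ref{sec: star}, and Lipschitz functions in
Section~\ref{sec: lip}. Some open questions appear in
Section~\ref{sec: further}.

\subsection{Notation and Definitions}

Logarithms are natural, unless a base is shown. The letters $c$ and $C$
denote positive absolute constants, which may change from line to line.

\subsubsection{Graphs}

Throughout, $G$ is a finite connected bipartite graph with $n$ vertices
and diameter $\Delta$. Its two classes are $\Ev$ and $\Od$, the
\emph{even} and the \emph{odd} vertices. The set of neighbors of $x$ is
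$N(x)$. A \emph{path} is a sequence of vertices in which consecutive terms
are equal or adjacent. When $G$ is vertex transitive, $d$ is its degree
and $V(r)$ is the size of a ball of radius $r$.

\subsubsection{Homomorphisms}

A \emph{homomorphism of $G$} is a map $f:G\to\Z$ with
$\abs{f(x)-f(y)}=1$ for all adjacent $x,y$. We always take $f$ to be even
on $\Ev$. The pointwise maximum and minimum of two homomorphisms are then
homomorphisms. The range of $f$ is $R(f)=\abs{f(G)}$.

For a non-empty $Z\subseteq\Ev$, let $\mu_Z$ be the uniform measure on
homomorphisms that vanish on $Z$, and write $\mu_v=\mu_{\set{v}}$. A
\emph{random homomorphism} is a sample of $\mu_v$. The law of its
differences does not depend on $v$. A sample of $\mu_Z$ is a random
homomorphism of the graph in which $Z$ is identified to one vertex.

A set of vertices is \emph{$t$-free} if $f\ne t$ on it. On a connected
component of $\set{f\ne t}$ the sign of $f-t$ is constant. To
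\emph{reflect} the component is to replace $f$ by $2t-f$ on it. The result
is again a homomorphism.

\section{Homomorphisms of General Graphs} \label{sec: tools}

\subsection{A Height Difference is a Mixture of Random Walks}

Let $(T_j)$ be the simple random walk on $\Z$ started at $0$. The next
lemma refines the comparison with this walk proved in \cite{BHM}. Its
proof uses two independent copies, as in Sheffield's cluster swapping
\cite{Sheffield}.

\begin{lem} \label{lem: mixture}
Let $f$ be a random homomorphism of $G$, and let $X=f(u)-f(v)$. Then $X$
has the law of $T_J$, for some random $J\le\dist(u,v)$ independent of the
walk.
\end{lem}

\begin{proof}
We use induction on the number of edges. The case $n\le2$ is clear. Let
$n\ge3$, let $f'$ be an independent copy of $f$, and set $p=(f+f')/2$ and
$q=(f-f')/2$. These functions are integer valued. Along every edge one of
them changes by $\pm1$ and the other does not change. Conversely, every
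such pair comes from a pair of homomorphisms.

Let $F$ be the set of edges along which $p$ changes. Given $F$, the
functions $p$ and $q$ are independent random homomorphisms of the graphs
obtained by contracting the edges outside $F$, and the edges of $F$,
respectively. Given that $F$ is empty or contains all edges, $f=p+q$ has
its original law. This event is $\set{f'=\pm f}$, and its probability is
less than $1$. So $f$ has its original law also given the complementary
event. There, by induction, $X$ is a mixture of sums of two independent
walks. Finally, $J\le\dist(u,v)$ because $\abs{X}\le\dist(u,v)$.
\end{proof}

We record three consequences. First,
\begin{equation} \label{eqn: gauss}
\E X^2\le\dist(u,v),\qquad
\Pr[\abs{X}\ge s]\le2e^{-s^2/(2\,\dist(u,v))}.
\end{equation}
Second, if $K\ge1$ is an integer and $j\ge K$, then
$\Pr[T_j\ge K]\ge2^{-K-1}$. Hence $\Pr[J\ge K]\le2^{K+1}\Pr[X\ge K]$, and
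\begin{equation} \label{eqn: unfold}
\Pr[\abs{X}\ge s]\le2e^{-s^2/(2K)}+2^{K+1}\Pr[X\ge K].
\end{equation}
Third, let $f$ be uniform among the homomorphisms with prescribed values on
a non-empty $W\subseteq\Ev$. Then
\begin{equation} \label{eqn: var}
\Var f(x)\le2\,\dist(x,W).
\end{equation}
Indeed, define $p$ and $q$ from two independent copies as above. Given $p$,
the function $q$ is a random homomorphism, vanishing on $W$, of a quotient
of $G$. Also $\Var f(x)=2\E q(x)^2$, so \eqref{eqn: gauss} applies.

\subsection{Positive Correlations}

A measure $P$ on $\set{0,1}^{\Ev}$ satisfies the \emph{lattice condition}
if $P(\omega\vee\omega')P(\omega\wedge\omega')\ge P(\omega)P(\omega')$ for
all $\omega,\omega'$. This condition is preserved when some coordinates
are fixed. By the FKG inequality, it makes increasing functions positively
correlated. The next lemma is a version of the correlation inequalities of
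\cite{BHM}.

\begin{lem} \label{lem: fkg}
Let $f$ be uniform among the homomorphisms with prescribed values on a
non-empty $W\subseteq\Ev$.
\begin{enumerate}
\item Increasing functions of $f$ are positively correlated, and $f$ is
stochastically increasing in the prescribed values.
\item Assume that the prescribed values are non-negative, and let
$\omega(x)=\mathbf 1_{f(x)\ne0}$ for $x\in\Ev$. The law of $\omega$
satisfies the lattice condition. If $W\subseteq Z\subseteq\Ev$, then given
$\omega|_Z$, the law of $\abs{f}$ stochastically dominates its law under
$\mu_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Homomorphisms are closed under $\vee$ and $\wedge$, so the first part
follows from the four functions theorem \cite{AD}.

For the second part, let $W_+$ be the subset of $W$ with positive values.
For a non-negative homomorphism $g$, start from the partition of $\Od$ into
singletons, and merge $N(x)$ into one class for every even $x$ with
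$g(x)>0$. Let $\kappa_0(g)$ be the number of classes. Let $\kappa(g)$ be
the number of classes after $N(W_+)$ is merged as well. Counting the
choices of signs, the probability of $\abs{f}=g$ is proportional to
$2^{\kappa(g)}$ on its support. Under $\mu_Z$ it is proportional to
$2^{\kappa_0(g)}$. The number of classes is a supermodular function of the
family of merged sets, so
\begin{align*}
\kappa(g\vee g')+\kappa(g\wedge g')&\ge\kappa(g)+\kappa(g'),\\
\kappa(g\vee g')+\kappa_0(g\wedge g')&\ge\kappa(g)+\kappa_0(g').
\end{align*}
By the four functions theorem, the first inequality gives the lattice
condition for $\omega$. If $g'$ vanishes on $Z$, then so does $g\wedge g'$,
and $g\vee g'$ agrees with $g$ on $Z$. Thus the second inequality gives the
domination, by the same theorem.
\end{proof}

In particular, enlarging $Z$ decreases $\abs{f}$ under $\mu_Z$. By the
symmetry $f\mapsto-f$,
\begin{equation} \label{eqn: domain}
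\mu_{Z'}(f(y)\ge a)\le\mu_Z(f(y)\ge a)
\qquad\text{for } Z\subseteq Z' \text{ and } a>0.
\end{equation}

\subsection{Exploring up to a Given Height}

Let $f$ have law $\mu_Z$, and let $h>0$ be even. Let $U_h$ be the set of
vertices joined to $Z$ by a path on which $f<h$. This is a first passage
set, in the sense of \cite{ALS}. On the outer boundary of $U_h$ we have
$f=h$. Therefore:
\begin{equation} \label{eqn: markov}
\text{given $U_h$, outside $U_h$ the function $f-h$ is distributed as
under $\mu_{Z'}$,}
\end{equation}
where $Z'\supseteq Z$ is the set of even vertices in $U_h$ or adjacent to
$U_h$.

\section{Upper Bounds for Vertex Transitive Graphs} \label{sec: main}

\begin{thm} \label{thm: main}
There is an absolute constant $C$ with the following property. Let $G$ be a
finite connected vertex transitive bipartite graph of degree $d$ and
diameter $\Delta\ge2$, and let $f$ be a random homomorphism of $G$. Then
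$$\E[R(f)]\le C\sqrt{d\Delta}.$$
If $d\ge C\log\Delta$, then $\E[R(f)]\le C\sqrt\Delta$. In particular,
$\E[R(f)]=O(\sqrt{\Delta\log\Delta})$, uniformly in $d$.
\end{thm}

Even cycles show that the order $\sqrt\Delta$ cannot be improved. For an
example with exponential growth, take the cube-connected cycles of even
dimension $L$. Here $d=3$, and both $\Delta$ and $\log n$ are of order $L$.
The union bound gives only the trivial $O(L)$, and the theorem gives
$O(\sqrt L)$.

For the rest of this section $G$ is vertex transitive. Since
$R(f)\le\Delta+1$, we may and do assume that $\Delta$ exceeds a large
absolute constant. Set $r_0=\Delta/\log n$. From
$n\le V(r)^{\lceil\Delta/r\rceil}$ we get
\begin{equation} \label{eqn: growth}
V(r)\ge e^{r/(2r_0)}\qquad\text{for all integers } 1\le r\le\Delta.
\end{equation}
The theorem is deduced from two propositions. The first is the heart of the
paper, and is proved in Sections~\ref{sec: pinned}--\ref{sec: proof fast}.
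The second is proved in Section~\ref{sec: large degree}.

\begin{prop} \label{prop: fast}
Assume that $V(r)\ge r^{1000}$ for all integers
$\sqrt\Delta\le r\le\Delta$. Then there is a positive integer
$K\le C(\sqrt\Delta+dr_0)$ such that for all $u,v\in\Ev$,
$$\mu_v(f(u)\ge K)\le2^{-K}n^{-3}.$$
\end{prop}

\begin{prop} \label{prop: degree}
There is a constant $C$ such that if $n\ge\Delta^2$ and $d\ge C\log\Delta$,
then $\E[R(f)]\le C(1+d^{-1}\log n)$.
\end{prop}

\subsection{Proof of Theorem \ref{thm: main}}

{\bf Case one:} $V(r)<r^{1000}$ for some integer
$\sqrt\Delta\le r\le\Delta$. We use a theorem of Tessera and Tointon
\cite[Corollary 1.5]{TT}. For every positive integer $a$ there is $C_a$
such that, in any locally finite vertex transitive graph, if $r\ge C_a$
and $V(r)\le r^{a+1}/C_a$, then $V(r')\le C_a(r'/r)^aV(r)$ for all
$r'\ge r$.

With $a=1000$ this gives $n\le C\Delta^{1000}$. So $V(s)\le s^{2001}$ for
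all $s\ge\sqrt\Delta$. A second application gives
$n/V(s)\le C(\Delta/s)^{2001}$ for $\sqrt\Delta\le s\le\Delta$.

Now use chaining. For each $j\ge0$ with
$s_j=\lceil2^{-j}\Delta\rceil\ge\sqrt\Delta$, let $\mathcal N_j$ be a
maximal set of vertices at pairwise distances more than $2s_j$. Then
$\abs{\mathcal N_0}=1$ and $\abs{\mathcal N_j}\le n/V(s_j)\le C2^{Cj}$.
Pair each point of $\mathcal N_{j+1}$ with a point of $\mathcal N_j$ within
distance $2s_j$. By \eqref{eqn: gauss}, the largest difference of $f$ over
these pairs has expectation at most $C\sqrt{(j+1)s_j}$. Every vertex is
within distance $C\sqrt\Delta$ of the last set. Summing over $j$ gives
$\E[R(f)]\le C\sqrt\Delta$.

{\bf Case two:} Proposition~\ref{prop: fast} applies. We have
$R(f)\le3+2\max_{u\in\Ev}\abs{f(u)}$ and $R(f)\le n$. By
\eqref{eqn: unfold}, every even $u$ satisfies
$\mu_v(\abs{f(u)}\ge\sqrt{6K\log n})\le4n^{-3}$. Applying a union bound to
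this estimate, and to the proposition itself, we get
$$\E[R(f)]\le C\min\set{K,\sqrt{K\log n}}.$$
If $dr_0\le\sqrt\Delta$, then $K\le C\sqrt\Delta$ and we are done.
Otherwise $K\le Cdr_0$, so $\sqrt{K\log n}\le C\sqrt{d\Delta}$. In this
last case we also have $d^{-1}\log n<\sqrt\Delta$. So for
$d\ge C\log\Delta$, Proposition~\ref{prop: degree} gives the bound
$C\sqrt\Delta$. \qed

\subsection{Pinned Vertices} \label{sec: pinned}

We turn to Proposition~\ref{prop: fast}, and first describe the plan.
Suppose that $f(u)$ is much larger than $f(v)$. Then every intermediate
level separates $u$ from $v$. A large separating level set must be thick,
since otherwise one of many short paths would pierce it. This limits the
number of levels to $O(dr_0)$ for each squaring of the volume around $u$.
There may be $\log\Delta$ squarings, which is too many. Transitivity
supplies a threshold volume $m$ that removes this loss. Peaks of volume
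less than $m$ are low. At volumes well above $m$ piercing is cheap, and the
numbers of levels decay geometrically.

Let $B$ be a large absolute constant, to be chosen at the end. No constant
denoted by $C$ depends on $B$ until that choice is made. Let $H$ be the
least even integer with $H\ge B(\sqrt\Delta+dr_0)$, and set
$$K=4H,\qquad I=4H+5\log n,\qquad\tau=I/H\ge4.$$
If $K>\Delta$ there is nothing to prove, so assume $K\le\Delta$.

For a non-empty $Z\subseteq\Ev$, define the set of vertices \emph{pinned}
by $Z$ as
$$\Pin(Z)=\set{y\in\Ev:\ \mu_Z(f(y)\ge H)\le e^{-I}}.$$
The threshold volume is
$$m=\lceil m^*/2\rceil,\qquad\text{where}\qquad
m^*=\max_Z\frac{\abs{\Pin(Z)}}{\abs{Z}}.$$

A single even vertex pins all even vertices within distance $H-2$. As $G$
is regular, these make up at least half of that ball. So
$m\ge V(H-2)/4$. Write $\rho=\log n/\sqrt\Delta$. The growth assumption
and \eqref{eqn: growth} give, for large $B$,
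$$\log m\ge500\log\Delta-2\qquad\text{and}\qquad
\log m\ge\frac{H}{4r_0}\ge\frac B4(d+\rho).$$
Moreover, $I\le\Delta(1+5\rho)$ and $\tau\le4+5\rho$. So for large $B$,
\begin{equation} \label{eqn: m large}
m\ge(I\Delta)^{100},\qquad\log m\ge100(d+\tau),\qquad r_0\log m\ge1.
\end{equation}

\subsubsection{A High Peak Has a Large Base}

\begin{lem} \label{lem: base}
Let $u,v\in\Ev$, let $t\ge0$ be even, and let $A$ be the component of $u$
in $\set{f>t}$. Then
$$\mu_v\big(f(u)\ge t+H,\ \abs{A\cap\Ev}<m\big)\le2e^{-I}.$$
\end{lem}

\begin{proof}
We first show that if $u\in\Pin(Z)$, then
\begin{equation} \label{eqn: avoid}
\mu_v\big(f(u)\ge t+H,\ A\cap Z=\emptyset\big)\le e^{-I}.
\end{equation}
Let $U$ be the union of the components of $\set{f>t}$ that meet $Z$. Let
$Z'$ consist of $v$, of $Z$, and of the even vertices in $U$ or adjacent to
$U$. Condition on $U$ and on the values of $f$ on $U\cup Z'$. The event in
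\eqref{eqn: avoid} requires $u$ to lie in the remaining set $\Omega$. On
$\Omega$ the function $f$ is uniform given its boundary values. The
boundary lies in $Z'\setminus U$, where $f\le t$. By Lemma~\ref{lem: fkg}
and \eqref{eqn: domain}, the conditional probability of $f(u)\ge t+H$ is at
most $\mu_{Z'}(f(u)\ge H)\le e^{-I}$. This proves \eqref{eqn: avoid}.

Now let $Z_0$ attain the maximum $m^*$. Let $\alpha$ be a uniform
automorphism of $G$, conditioned on $\alpha^{-1}(u)\in\Pin(Z_0)$ and
independent of $f$. Then $\alpha$ preserves $\Ev$, and $Z=\alpha(Z_0)$ pins
$u$. By transitivity, every vertex $x$ satisfies
$$\Pr[x\in Z]\le\frac{\abs{Z_0}/n}{\abs{\Pin(Z_0)}/n}=\frac1{m^*}.$$
If $\abs{A\cap\Ev}<m$, then $\abs{A\cap\Ev}<m^*/2$, so $Z$ misses $A$ with
probability at least $1/2$. Averaging \eqref{eqn: avoid} over $Z$ proves
the lemma.
\end{proof}

\subsubsection{An Unpinned Path Avoids Zero Cheaply}

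\begin{lem} \label{lem: cheap}
There is an absolute constant $\ell_0$ such that the following hold for
every non-empty $Z\subseteq\Ev$.
\begin{enumerate}
\item If $y\in\Ev\setminus Z$, then $\mu_Z(f(y)\ne0)\ge e^{-d}$.
\item Let $\ell_0\le\ell\le H/2$, and let $\sigma$ be a path with at most
$\ell$ terms that avoids $\Pin(Z)$. Then
$\mu_Z(\sigma\text{ is $0$-free})\ge\exp(-9\tau\ell^{2/5})$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, Lemma~\ref{lem: fkg} allows us to take
$Z=\Ev\setminus\set{y}$. The probability is then $2/(2^d+2)\ge e^{-d}$.

For the second part, we may assume that $\sigma$ has an even vertex $y$.
Choose an even $h$ with $\ell^{2/5}\le h\le2\ell^{2/5}$, and let
$q=\mu_Z(U_h\cap\sigma=\emptyset)$. If $f(y)\ge h+\ell$, then $\sigma$
avoids $U_h$. So by \eqref{eqn: markov} and \eqref{eqn: domain},
$$\mu_Z(f(y)\ge a)\le q\,\mu_Z(f(y)\ge a-h)\qquad\text{for } a\ge h+\ell.$$
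Since $y$ is not pinned, iteration gives
$e^{-I}<q^{\lfloor(H-\ell)/h\rfloor}\le q^{H/(4h)}$. Hence
$q\ge\exp(-8\tau\ell^{2/5})$.

Condition on a value of $U_h$ that avoids $\sigma$, and use
\eqref{eqn: markov}. Cut $\sigma$ into at most $2\ell^{2/5}$ pieces, each
of length at most $\ell^{3/5}$. At the first vertex of a piece, $f\ge h$
with probability at least $1/2$. So by \eqref{eqn: gauss}, $f>0$ on the
whole piece with probability at least
$1/2-2\ell\exp(-\ell^{1/5}/2)\ge1/4$. These events are increasing. Thus
$f>0$ on $\sigma$ with conditional probability at least
$4^{-2\ell^{2/5}}\ge\exp(-\tau\ell^{2/5})$.
\end{proof}

\subsection{Two Large Sets at Different Heights}

Fix $u,v\in\Ev$. Since $8\Delta e^{-I}\le2^{-K}n^{-3}$, it suffices to show
that $\mu_v(f(u)=b)<8e^{-I}$ for every $b\ge K$. Suppose, to the contrary,
that some even $b$ with $4H\le b\le\Delta$ has
$$p=\mu_v(f(u)=b)\ge8e^{-I}.$$
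From now on a \emph{level} is an even integer $t$ with $H<t<b-H$.

Given $f$ with $f(v)=0$ and $f(u)=b$, we run two explorations. Start with
$W^+=\set{u}$. While $\abs{W^+}<m$, add the first new vertex, in a fixed
order, at distance $2$ from some $x\in W^+$ with $f(x)>b-H$. The
exploration \emph{fails} if no such vertex exists. Grow $W^-$ from $v$ in
the same way, with the condition $f(x)<H$.

If the first exploration fails, then the component of $u$ in
$\set{f>b-H}$ has fewer than $m$ even vertices. The second is symmetric,
under $f\mapsto f(u)-f$. By Lemma~\ref{lem: base}, given $f(u)=b$ both
succeed with probability at least $1-4e^{-I}/p\ge1/2$.

An \emph{outcome} $w$ of successful explorations consists of $W^+$, $W^-$
and the values of $f$ on $W=W^+\cup W^-$. The values are at least $b-H$ on
$W^+$, and at most $H$ on $W^-$. For a level $t$, let $w_t$ be obtained
from $w$ by replacing every value $a$ on $W^-$ by $2t-a$. In any
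homomorphism with the values $w$ or $w_t$, each of $W^+$ and $W^-$ lies
inside a single component of $\set{f\ne t}$. Write $\#w$ and $\#w_t$ for
the numbers of such homomorphisms.

\begin{clm} \label{clm: outcome}
Some outcome $w$ satisfies $\#w_t\le e^{2I}\,\#w$ for all levels $t$.
\end{clm}

\begin{proof}
Let $\mathcal H$ be the number of homomorphisms with $f(u)=b$, which is
also the number with $f(v)=0$. Fix $t$. From a homomorphism $f$ with the
values $w_t$ we recover $w$, by running the first exploration on $f$ and
the second on $2t-f$. So $\sum_w\#w_t\le\mathcal H$. On the other hand,
$\sum_w\#w\ge p\mathcal H/2$. There are at most $\Delta$ levels, so some
$w$ has $\sum_t\#w_t\le(2\Delta/p)\,\#w\le e^{2I}\,\#w$.
\end{proof}

Fix such an outcome. Let $\nu$ be the uniform measure on homomorphisms with
the values $w$. Let $\theta(x)$ be the point of the real interval
$[H,b-H]$ closest to $\E_\nu f(x)$. Thus $\theta=b-H$ on $W^+$ and
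$\theta=H$ on $W^-$.

\subsection{The Mean Height Changes Slowly}

\begin{lem} \label{lem: drop}
Let $k\ge0$ and $L$ be integers with $2^k\le L\le\Delta$. Let $M=m^{2^k}$
and $r\ge1$. Let $\gamma=(\gamma_0,\ldots,\gamma_L)$ be a random path whose
endpoints are within distance $r$ of $W$. Assume that
$\Pr[\gamma_i=x]\le1/M$ for all $i$ and $x$. Then
$$\E\abs{\theta(\gamma_0)-\theta(\gamma_L)}\le
C\sqrt r+C(d+\tau)\,2^{-k/80}\frac{L}{\log M}.$$
\end{lem}

Let $k_0\ge2$ be a large absolute constant, and set
$$\begin{cases}
\ell=1,\quad\lambda=d&\text{if } k<k_0,\\
\ell=\lceil2^{k/4}\rceil,\quad\lambda=9\tau\ell^{2/5}&\text{if } k\ge k_0,
\end{cases}
\qquad\qquad s=\frac{\log M}{25\lambda}.$$
By \eqref{eqn: m large}, we can choose $k_0$ so that $s\ge4$ in both cases,
and $\ell\ge\ell_0$ in the second. Note also that
$\ell\le\min\set{L,H/2}$.

Cut each path into at most $3L/\ell$ \emph{segments}, each with at most
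$\ell$ consecutive terms. A \emph{window} is a run of consecutive segments.
For a level $t$, let $A_t^+$ and $A_t^-$ be the components of
$\set{f\ne t}$ that contain $W^+$ and $W^-$. Call a window a
\emph{$t$-bridge} if, with $\nu$-probability at least $1/(8\Delta^2)$,
\begin{quote}
it meets both $A_t^+$ and $A_t^-$, and all but at most $s$ of its segments
are $t$-free.
\end{quote}
Being a $t$-bridge is a deterministic property of the window.

\begin{clm} \label{clm: exists}
There is a constant $C_1$ such that every possible value of $\gamma$ with
$$\abs{\theta(\gamma_0)-\theta(\gamma_L)}\ge
C_1\big(\sqrt r+L\ell^{-9/20}/s\big)$$
contains a $t$-bridge for some level $t$.
\end{clm}

\begin{clm} \label{clm: rare}
For every level $t$, the probability that $\gamma$ contains a $t$-bridge is
at most $\Delta^{-2}$.
\end{clm}

These claims imply the lemma. Indeed, the inequality in
Claim~\ref{clm: exists} holds with probability at most $1/\Delta$, and
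differences of $\theta$ are at most $\Delta$. It remains to note that
$\lambda\ell^{-9/20}\le C(d+\tau)2^{-k/80}$.

\subsubsection{Proof of Claim \ref{clm: exists}}

Fix the path, and say that $\theta(\gamma_0)>\theta(\gamma_L)$. Let
$\mathcal T$ be the set of levels $t$ with
$$\theta(\gamma_L)+6\sqrt r\le t\le\theta(\gamma_0)-6\sqrt r.$$
Let $t\in\mathcal T$. If $f(\gamma_0)>t$ and $\gamma_0\notin A_t^+$, then
the component of $\gamma_0$ in $\set{f\ne t}$ avoids $W$, and can be
reflected. Also $\E_\nu f(\gamma_0)\ge\theta(\gamma_0)$. So by
\eqref{eqn: var} and Chebyshev's inequality,
$$\nu(\gamma_0\notin A_t^+)\le2\nu(f(\gamma_0)\le t)\le1/9.$$
In the same way $\nu(\gamma_L\notin A_t^-)\le1/9$.

Let $F_t$ be the number of segments that avoid $A_t^+\cup A_t^-$ and are
not $t$-free. We show that
\begin{equation} \label{eqn: segments}
\sum_t\E_\nu F_t\le CL\ell^{-9/20}.
\end{equation}
Fix a segment $\sigma$. At most $\ell^{11/20}+1$ levels $t$ satisfy
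$\max_\sigma\abs{f-t}\le\ell^{11/20}$. To count the others, fix $t$ and an
even $y\in\sigma$. Condition on values of $A_t^\pm$ that avoid $\sigma$,
and on $f(y)=t$. Outside $A_t^+\cup A_t^-$, the function $f-t$ is then
distributed as under $\mu_Z$, for some $Z$ containing $y$. By
\eqref{eqn: gauss}, the conditional probability of
$\max_\sigma\abs{f-t}>\ell^{11/20}$ is at most $2\ell\exp(-\ell^{1/10}/2)$.
Since $\sum_t\sum_{y\in\sigma}\nu(f(y)=t)\le\ell$, these levels contribute
at most $C$ in expectation. Summing over the segments gives
\eqref{eqn: segments}.

If $C_1$ is large, then $\mathcal T$ is so large that some
$t\in\mathcal T$ has $\E_\nu F_t\le s/8$. With probability at least
$1-2/9-1/4>1/2$, the path then meets both $A_t^+$ and $A_t^-$, and
$F_t\le s/2$. On this event, take a minimal window that meets both sets.
Its inner segments avoid both, so at most $s/2+2\le s$ of its segments are
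not $t$-free. There are at most $4\Delta^2$ windows, so one of them is a
$t$-bridge. \qed

\subsubsection{Proof of Claim \ref{clm: rare}}

The principle that two distinct large clusters are rarely close goes back
to Aizenman, Kesten and Newman \cite{AKN}. Cerf \cite{Cerf} combined it
with the FKG inequality to cross longer gaps. Here we obtain a statement of
this kind from relative entropy.

Suppose that the claim fails for $t$, and let $Q=\lceil\sqrt M\rceil$. We
choose $t$-bridges $\Lambda_1,\ldots,\Lambda_Q$ one after the other. Let
$Z_j$ consist of $W$ and the even vertices of
$\Lambda_1,\ldots,\Lambda_{j-1}$. We require $\Lambda_j$ to avoid
$Z_j\setminus W$ if $k<k_0$, and to avoid $\Pin(Z_j)$ if $k\ge k_0$.

This is possible. We have $\abs{Z_j\setminus W}\le4\Delta\sqrt M$. If
$k\ge k_0$, then $m\le M^{1/4}$, and by the definition of $m^*$,
$$\abs{\Pin(Z_j)}\le m^*\abs{Z_j}\le2m\big(2m+4\Delta\sqrt M\big)
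\le12\Delta M^{3/4}.$$
In both cases $\gamma$ meets the forbidden set with probability at most
$24\Delta^2M^{-1/4}$, which is less than $\Delta^{-2}$ by
\eqref{eqn: m large}.

Let $P$ be the uniform measure on homomorphisms with the values $w_t$. All
these values exceed $t$, so Lemma~\ref{lem: fkg} applies to $f-t$. Let
$\omega(x)=\mathbf 1_{f(x)\ne t}$. Let $\mathcal D$ be the event
$A_t^+\ne A_t^-$, which is decreasing in $\omega$. Reflecting $A_t^-$ is a
bijection between $\mathcal D$ and the support of $\nu$. Hence the law of
$\omega$ under $\nu$ is its law under $P(\,\cdot\mid\mathcal D)$, and by
Claim~\ref{clm: outcome},
\begin{equation} \label{eqn: cost}
P(\mathcal D)\ge e^{-2I}.
\end{equation}

Fix $j$, and let $P_j$ and $\nu_j$ be the laws of $\omega$ given
$\omega|_{Z_j}$. Then $P_j$ satisfies the lattice condition, and
$\nu_j=P_j(\,\cdot\mid\mathcal D)$. Odd vertices and vertices of $W$ are
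always $t$-free. So by Lemmas~\ref{lem: fkg} and~\ref{lem: cheap}, each
segment of $\Lambda_j$ is $t$-free with $P_j$-probability at least
$e^{-\lambda}$.

Let $Y$ be the number of segments of $\Lambda_j$ that are not $t$-free, and
let $\phi=\E_{P_j}e^{-\lambda Y}$. We show that
\begin{equation} \label{eqn: tilt}
P_j(Y=0)\ge\phi^3.
\end{equation}
The measure $\widetilde P=\phi^{-1}e^{-\lambda Y}P_j$ satisfies the lattice
condition, since the indicator that a segment is $t$-free is supermodular.
Consider one segment. The factors of $e^{-\lambda Y}$ that come from the
other segments are increasing, so they can only raise its probability of
being $t$-free. Its own factor then raises this probability to at least
$1/2$. Since $1-x\ge4^{-x}$ on $[0,1/2]$, the FKG inequality gives
$\widetilde P(Y=0)\ge4^{-\widetilde\E Y}$. By Jensen's inequality,
$\phi^{-1}=\widetilde\E e^{\lambda Y}\ge e^{\lambda\widetilde\E Y}$. As
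$\lambda\ge1$, we get $\widetilde P(Y=0)\ge\phi^2$, which is
\eqref{eqn: tilt}.

Let $\mathcal C$ be the increasing event that $\Lambda_j$ meets both
$A_t^+$ and $A_t^-$. Let $a_j=\nu_j(\mathcal C,\ Y\le s)$. Since
$\Lambda_j$ is a $t$-bridge, $\E_\nu a_j\ge1/(8\Delta^2)$. The event
$\set{Y\le s}$ is increasing, so $P_j(Y\le s)\ge\nu_j(Y\le s)\ge a_j$. By
\eqref{eqn: tilt},
$$P_j(Y=0)\ge e^{-3\lambda s}a_j^3=M^{-3/25}a_j^3.$$
If $Y=0$ and $\mathcal C$ holds, then $\Lambda_j$ connects $A_t^+$ to
$A_t^-$. So $\set{Y=0}\cap\mathcal D$ is contained in the decreasing event
$\mathcal D\setminus\mathcal C$. By the FKG inequality,
$$\nu_j(Y=0)\le P_j(Y=0)\,
\frac{P_j(\mathcal D\setminus\mathcal C)}{P_j(\mathcal D)}
\le P_j(Y=0)(1-a_j).$$
Thus the laws of $\omega|_{\Lambda_j}$ under $P_j$ and $\nu_j$ are at total
variation distance at least $M^{-3/25}a_j^4$.

By \eqref{eqn: cost}, the relative entropy of $P(\,\cdot\mid\mathcal D)$
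with respect to $P$ is at most $2I$. Reveal $\omega$ on
$\Lambda_1,\ldots,\Lambda_Q$ in order. The chain rule, Pinsker's inequality
and Jensen's inequality give
$$2I\ge2\sum_{j=1}^QM^{-6/25}\,\E_\nu a_j^8\ge2M^{1/4}(8\Delta^2)^{-8}.$$
This contradicts $M\ge(I\Delta)^{100}$. \qed

\subsection{Proof of Proposition \ref{prop: fast}} \label{sec: proof fast}

Let $L_k=\min\set{\Delta,\lceil2^{k+2}r_0\log m\rceil}$ for
$0\le k\le k_1$, where $k_1$ is the first index with $L_{k_1}=\Delta$.
Since $r_0\log m\ge1$, we have
$$2^k\le L_k\le8r_0\log\big(m^{2^k}\big),\qquad
\sum_{i\le k}L_i\le5L_k,\qquad\sum_{k\le k_1}\sqrt{L_k}\le C\sqrt\Delta.$$
Let $x_0$ be uniform in $W^+$, and let $x_{k+1}$ be uniform in the ball of
radius $L_k$ around $x_k$. The last point $x_{k_1+1}$ is uniform in $G$.
Since $\abs{W^+}=m$, and by \eqref{eqn: growth}, we have
$\Pr[x_k=x]\le m^{-2^k}$ for all $x$ and all $k\le k_1$.

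Join $x_k$ to $x_{k+1}$ by a uniformly chosen geodesic, and repeat its last
vertex to get a path $(\gamma_0,\ldots,\gamma_{L_k})$. The transition
matrix from $x_k$ to $\gamma_i$ is invariant under automorphisms. By
transitivity it is doubly stochastic, so $\Pr[\gamma_i=x]\le m^{-2^k}$ as
well. Lemma~\ref{lem: drop}, with $r=5L_k$, gives
$$\E\abs{\theta(x_k)-\theta(x_{k+1})}\le
C\sqrt{L_k}+C(d+\tau)r_0\,2^{-k/80}.$$
Summing over $k$, the average of $\theta$ over $G$ is within
$C(\sqrt\Delta+(d+\tau)r_0)$ of $b-H$. Starting from $W^-$ instead, it is
within the same distance of $H$. Finally,
$\tau r_0=4r_0+5\Delta/H\le4dr_0+5\sqrt\Delta$. Therefore
$$2B(\sqrt\Delta+dr_0)\le2H\le b-2H\le C(\sqrt\Delta+dr_0),$$
where $C$ does not depend on $B$. For large $B$ this is a contradiction.
\qed

\subsection{Large Degree - Proposition \ref{prop: degree}}
\label{sec: large degree}

We adapt Kahn's entropy argument for the cube \cite{Kahn}; see also Engbers
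and Galvin \cite{EG}. Entropy is denoted by $\Ent$ and measured in bits.

Let $\chi$ be $f$ modulo $3$, shifted by an independent uniform element of
$\Z/3\Z$. This is a proper coloring, and its law is invariant under all
automorphisms. It determines $f$, so $\Ent(\chi)\ge n/2$, by counting the
homomorphisms that are constant on $\Od$.

Let $Y_x=\chi(N(x))$. Call $x$ \emph{extremal} if $\abs{Y_x}=1$, that is,
if $f$ is constant on $N(x)$. Call $x$ \emph{lopsided} if $\abs{Y_x}=2$ and
one of the two colors appears on at most $d/4$ neighbors. Let $q$ and
$\beta$ be the probabilities of these two events. Call an edge \emph{good}
if exactly one of its endpoints is extremal. Set
$$\eps=\beta+\max_e\Pr[e\text{ is not good}],\qquad
\eta=\eps\log_2(4/\eps).$$

\begin{clm}
$\eps\le C(1/n+e^{-cd})$.
\end{clm}

\begin{proof}
If $xy$ is good, then $Y_x$ and $Y_y$ are complementary sets of colors. By
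Fano's inequality, $\Ent(Y_x\mid Y_y)\le C\eta$ whenever $\dist(x,y)\le5$.
Take a maximal set of vertices at pairwise distances at least $3$, and let
$\Phi$ be the list of the sets $Y_x$ at these vertices. There are at most
$n/d$ of them, and every vertex is within distance $2$ of one. Joining
those at distance at most $5$ gives a connected graph. Hence
$$\Ent(\Phi)\le3+Cn\eta/d,\qquad\Ent(Y_x\mid\Phi)\le C\eta
\quad\text{for all } x.$$

Let $U\subseteq\Ev$. Reveal $\Phi$, then $\chi$ on $U$, then on $\Od$, and
then on $\Ev\setminus U$. By Shearer's inequality,
\begin{multline} \label{eqn: shearer}
\frac n2\le\Ent(\Phi)
+\frac1d\sum_{y\in\Od}\Ent\big(\chi|_{N(y)\cap U}\,\big|\,\Phi\big)\\
+\sum_{y\in\Od}\Ent\big(\chi(y)\,\big|\,\chi|_{N(y)\cap U}\big)
+q\abs{\Ev\setminus U}.
\end{multline}
Write $\zeta=1/n+\eta/d+2^{-d/4}$. We apply \eqref{eqn: shearer} twice.

First take $U=\Ev$. Given $Y_y$, the neighbors of $y$ have one possible
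coloring if $y$ is extremal, at most $2^{0.82d+1}$ if $y$ is lopsided, and
at most $2^d$ otherwise. The indicator that $y$ is lopsided has entropy at
most $C\eta$. So each term of the first sum is at most
$C\eta+d(1-q-0.18\beta)$. Each term of the second sum is at most $q$.
Dividing by $n/2$ gives $\beta\le C\zeta$.

Next include each even vertex in $U$ independently with probability $1/2$,
and average over $U$. The terms of the first sum have mean at most
$C\eta+d(1-q)/2$. The color $\chi(y)$ is determined once two colors appear
on $N(y)\cap U$. So the terms of the second sum have mean at most
$q+\beta+C2^{-d/4}$. Thus $1\le(1-q)/2+q+q/2+C\zeta$, that is,
$q\ge1/2-C\zeta$.

Suppose that both ends of an edge $xy$ are extremal. Moving $f(x)$ to its
other possible value makes $y$ lopsided. This map is injective, so the
event has probability at most $\beta$. By inclusion and exclusion, $xy$ is
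not good with probability at most $2\beta+1-2q$. Altogether
$$\eps\le C\big(1/n+2^{-d/4}\big)+\frac Cd\,\eps\log_2(4/\eps).$$
Either the last term is at most $\eps/2$, or $\log_2(4/\eps)\ge d/(2C)$. In
both cases the claim follows.
\end{proof}

Along a geodesic of good edges every second vertex is extremal, so $f$
varies by at most $2$. Hence $\mu_v(f(u)\ge4)\le\Delta\eps$ for every $u$.
By \eqref{eqn: markov} and symmetry, $\mu_v(u\notin U_4)\le2\Delta\eps$.
Using \eqref{eqn: markov} and \eqref{eqn: domain} repeatedly, we get
$$\mu_v(f(u)\ge4j)\le(2\Delta\eps)^j\qquad\text{for } j\ge1.$$
The claim and the assumptions on $n$ and $d$ give
$2\Delta\eps\le\exp(-c\min\set{d,\log n})$. A union bound over $u$ proves
the proposition. \qed

\section{The Star - $S_k$} \label{sec: star}

Let $S_k$ be the tree made of $k$ infinite rays with a common endpoint $0$.
In this section $G$ is any finite connected bipartite graph with $n\ge2$,
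and $v$ is an even vertex.

\begin{thm} \label{thm: star}
Let $k\ge3$, and let $\varphi$ be uniform among the graph homomorphisms
from $G$ to $S_k$ with $\varphi(v)=0$. For every even vertex $x$ and every
$j\ge1$,
$$\Pr[\dist(\varphi(x),0)=2j]\le k(2/k)^j.$$
Consequently there is $C_k$, depending only on $k$, such that
$\E\abs{\varphi(G)}\le C_k\log n$, and $\abs{\varphi(G)}\le C_k\log n$ with
probability at least $1-1/n$.
\end{thm}

The proof trades one high excursion for many nested ones, each of which can
choose its own ray. The map that does this is a discrete form of the L\'evy
transformation that Lupu and Werner \cite{LW} found for the Gaussian free
field on metric graphs.

\begin{proof}
The function $g=\dist(\varphi,0)$ is a non-negative homomorphism of $G$
with $g(v)=0$. Its probability is proportional to $k^{\kappa(g)}$, where
now $\kappa(g)$ is the number of components of $\set{g>0}$.

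Suppose that $g(x)=2j$. For $0\le i\le2j$, let $D_i$ be the component of
$x$ in $\set{g\ge i}$. Let $a(y)=\max\set{i:y\in D_i}$, so that $a\le g$
and $a(v)=0$. If $y$ and $z$ are adjacent and $a(y)>a(z)$, then
$g(z)<a(y)\le g(y)$. This forces $g(y)=a(y)$ and $g(z)=a(z)=a(y)-1$. Define
$$F(y)=\begin{cases}
g(y)-a(y)&\text{if $a(y)$ is even,}\\
-1-(g(y)-a(y))&\text{if $a(y)$ is odd.}
\end{cases}$$
Then $F$ is a homomorphism of $G$, and $F=g$ outside $D_1$. The edges along
which $a$ changes are exactly those on which $F$ takes the two values $0$
and $-1$.

Let $\delta_F(y)$ be the least number of edges with $F$-values $0$ and $-1$
on a path from $x$ to $y$. The sets $D_i$ are nested and connected, so $a$
is monotone along some path from $x$ to $y$. Hence $\delta_F=2j-a$. It
follows that $F$ determines $a$ and $g$.

Each component of $\set{F\ne0}$ lies either inside $D_1$ or outside it. Let
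$\iota(F)$ be the number of components inside. Then
$$\kappa(g)=\kappa(\abs{F})-\iota(F)+1.$$
The function $a$ is constant on each component, and $F\ne0$ wherever $a$ is
odd. As $a$ takes all the values $1,3,\ldots,2j-1$, we have
$\iota(F)\ge j$.

Fix a non-negative homomorphism $g'$ with $g'(v)=0$. Let $\mathcal F$ be
the set of all $F$ constructed above that have $\abs{F}=g'$. Let $F'$ be
obtained from $g'$ by giving the components of $\set{g'>0}$ independent
uniform signs. For $F\in\mathcal F$, the event that $F'=F$ on the
corresponding set $D_1$ has probability $2^{-\iota(F)}$. On this event $F'$
and $F$ also agree on the outer boundary of $D_1$, where both vanish, and
so $D_1=\set{\delta_{F'}<2j}$. Thus $F'$ determines $D_1$, and then $F$.
The events are therefore disjoint, and
$$\sum_{F\in\mathcal F}k^{-\iota(F)}\le
(2/k)^j\sum_{F\in\mathcal F}2^{-\iota(F)}\le(2/k)^j.$$
Summing over $g'$ gives
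$$\sum_{g:\,g(x)=2j}k^{\kappa(g)}\le k(2/k)^j\sum_{g'}k^{\kappa(g')},$$
which is the first assertion. The rest follows from a union bound, since
$\abs{\varphi(G)}\le1+k(1+\max_{\Ev}g)$.
\end{proof}

\section{Homomorphisms and Lipschitz Functions} \label{sec: lip}

A function $g:G\to\Z$ is \emph{Lipschitz} if it changes by at most $1$
along every edge. A \emph{random Lipschitz function} is uniform among those
that vanish at a fixed vertex.

\begin{thm} \label{thm: lip}
For every $0<\delta<1/2$ there are an integer $d$ and arbitrarily large
connected bipartite graphs of maximal degree $d$ on which a random
homomorphism $f$ and a random Lipschitz function $g$ satisfy
$$\E[R(f)]\ge n^{1/2-\delta}\qquad\text{and}\qquad\E[R(g)]\le C\log n.$$
\end{thm}

Start from the grid with $2L$ columns and $w=\lceil(\delta/6)\log_2L\rceil$
rows. Join the ends of every edge by $k$ new paths of length $3$, where $k$
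is large in terms of $\delta$. The resulting graph is bipartite, has
maximal degree $4(k+1)$, and has $\Theta(kLw)$ vertices.

A homomorphism of the grid extends to each new path in $3$ ways. So $f$
restricts to a random homomorphism of the grid. A Lipschitz function
extends in $7$ ways if it is constant on the edge, and in $6$ ways
otherwise. So the restriction of $g$ has a weight $\xi=(6/7)^k$ for every
edge along which it changes. Below we work on the grid, with $L$ large.

\subsection{The Homomorphism Has Large Range}

For $1\le i\le L$, let $Z_i$ be the set of even vertices in columns $2i-1$
and $2i$. It has one vertex in each row, and vertices in consecutive rows
are at distance $2$. By Lemma~\ref{lem: mixture}, two vertices at distance
$2$ get the same value with probability at least $1/2$. Conditioning on
such an equality amounts to identifying the vertices (compare \cite{Zhu}).
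So with probability at least $4^{-w}$, the function $f$ is constant on each
of $Z_i$ and $Z_{i+1}$.

Exactly $w$ odd vertices lie between $Z_i$ and $Z_{i+1}$, and all their
neighbors are in these two sets. Given that $f$ is constant on both, the
two constants therefore differ with probability $2/(2^w+2)\ge2^{-w}$. Call
$i$ a \emph{jump} if all this happens. The number $J$ of jumps has
$\E J\ge(L-1)8^{-w}$.

The direction of a jump can be reversed, by changing the $w$ vertices in
between and translating $f$ to their right. These operations commute and
preserve the set of jumps. So the difference of $f$ between a vertex of
$Z_1$ and a vertex of $Z_L$ is a mixture of translates of $2T_J$. Hence,
for large $L$,
$$\E[R(f)]\ge c\,\E\sqrt J\ge c\,\E J/\sqrt L\ge cL^{1/2-\delta/2}
\ge n^{1/2-\delta}.$$

\subsection{The Lipschitz Function Has Small Range}

We use a Peierls argument. A \emph{bond} is the set of edges between a
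connected set of vertices and its complement, when the complement is also
connected. Call a bond \emph{steep} if $g$ drops by $1$ along each of its
edges, always from the same side. Lowering $g$ on that side shows that a
bond with $s$ edges is steep with probability at most $2\xi^s$. By planar
duality, there are at most $CLw3^s$ bonds with $s$ edges. So if $k$ is
large, then with probability at least $1-1/L$ every steep bond has fewer
than $w$ edges. Assume that this holds.

A steep bond then contains no edge of some row, and no edge of some column.
This row and column lie on one side of it. Every row or column that meets
the other side contains an edge of the bond. As the other side is
connected, any two of its vertices are at distance less than $w$. So if the
bond separates $u$ from $v$, it contains one of the first $w$ or last $w$
edges of a fixed geodesic from $u$ to $v$.

For $g(v)\le i<g(u)$, remove the component of $u$ in $\set{g>i}$, and take
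the component of $v$ in what is left. Its edge boundary is a steep bond
that separates $u$ from $v$. These bonds are disjoint for different $i$, so
$g(u)-g(v)\le2w$. Every added vertex is adjacent to the grid, so
$R(g)\le2w+3$. Since always $R(g)\le CL$, we get $\E[R(g)]\le2w+C$. This
proves Theorem~\ref{thm: lip}. \qed

\section{Further Research} \label{sec: further}

\begin{enumerate}

\item Can the factor $\sqrt d$ in Theorem~\ref{thm: main} be removed when
$d=O(\log\Delta)$? This is all that remains of the conjecture of
\cite{BYY}. The loss comes from the stages $k<k_0$ in
Lemma~\ref{lem: drop}, where a path is made $t$-free one vertex at a time.

\item Is $\E[R(f)]=o(\sqrt\Delta)$ for every sequence of vertex transitive
graphs with $\Delta\to\infty$ and $n/\Delta\to\infty$? In other words, are
cycles of bounded width the only extremal examples?

\item In Lemma~\ref{lem: mixture}, must $J/\E J$ tend to $1$ in probability
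whenever $\E J$ tends to infinity? This would give a central limit theorem
for height differences on arbitrary graphs.

\end{enumerate}

\end{document}
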